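\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}

\begin{document}

\title[Injectivity of toric patches]{A direct proof of the injectivity theorem\\
  for toric patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Craciun, Garc\'{\i}a-Puente, and Sottile
  that a toric patch is injective for all weights exactly when its control points
  are compatible with its exponents.
  The proof works with the blending functions themselves and needs no toric
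  varieties, Jacobian criterion, or Birch's Theorem.
  The theorem is known to require a correction on the boundary of the patch, and we
  supply the exact one in every dimension.
  Our method also gives brief proofs of their theorems on degenerations to regular
  control polytopes.
\end{abstract}
\maketitle

\section*{Introduction}

A designer who adjusts the weights of a patch would like to know that it cannot fold
over itself.
The main theorem of Craciun, Garc\'{\i}a-Puente, and Sottile~\cite[Theorem~3.5]{CGS},
their generalization of Birch's Theorem, says which control points give this guarantee.
They are those for which the simplices of control points are oriented consistently with
the corresponding simplices of exponents.

The original proof identifies the image of the blending functions with an irrational
toric variety, invokes Birch's Theorem to see that they parameterize it bijectively, and
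passes to a homogeneous sum of monomials.
It then applies the Jacobian criterion of Craciun and Feinberg~\cite{CF} and expands the
Jacobian in minors.
The simplest later arguments that we know, due to M\"uller and Regensburger~\cite{MR} and
to M\"uller et al.~\cite{MFR}, replace the Jacobian by a comparison of signs.
They concern sums of monomials on an orthant, so the reduction from a patch is still
required.

We remove that reduction as well.
The logarithm of a toric blending function is affine in its index, and this lets us write
the difference of two values of the patch as a matrix times a non-zero vector.
One determinant then settles both directions.
The comparison of signs and the Cauchy--Binet expansion are taken from the papers just
cited; our simplification is that Lemma~\ref{L:log}, a few lines of calculus, replaces
everything else.

The statement in~\cite{CGS} asserts injectivity on the closed domain polytope.
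Sottile and Zhu~\cite{SZ} showed that this is false, and that the correct statement, which
is our Theorem~\ref{Th:main}, concerns the interior.
They found the missing boundary condition in dimension two and left higher dimensions open.
Criteria for three-dimensional volumes have since appeared~\cite{YJLZ,ZLHZ}; we have not
compared them with ours.
So that nothing in the original claim is lost, we show in every dimension that it holds
precisely when the control points of each face span at least the dimension of that face.
We know of no earlier proof of this.

The other results of~\cite{CGS} that we treat identify regular control polytopes as the
limits of patches.
They were proved there with binomial equations, and extended to arbitrary regular
subdivisions in~\cite{GSZ,PSV}.
We deduce them from Lemma~\ref{L:log}.

Section~\ref{S:defs} contains the definitions and this lemma.
We prove the injectivity theorem in Sect.~\ref{S:inj} and the degeneration theorems in
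Sect.~\ref{S:deg}.
The boundary criterion, on which nothing else depends, is proved in
Appendix~\ref{A:boundary}.

\section{Toric B\'ezier Patches}\label{S:defs}

Write $\R_>$ and $\R_\geq$ for the positive and the non-negative real numbers.
Fix $d\geq1$ and a finite set $\cA\subset\R^d$ of {\sl exponents}, not necessarily
integral, whose convex hull $\Delta$ has non-empty interior $\Delta^\circ$.
For each facet of $\Delta$, choose an affine function $h_i$ which vanishes on that facet
and is positive on $\Delta^\circ$.
Krasauskas's {\sl toric B\'ezier functions}~\cite{Kr} are
\[
   \beta_\ba(x)\ :=\ \prod_i h_i(x)^{h_i(\ba)}\qquad(\ba\in\cA,\ x\in\Delta)\enspace,
\]
where $0^0=1$.
They are continuous and have no common zero.
{\sl Weights} $w\in\R^\cA_>$ and {\sl control points}
$\cB=\{\bb_\ba\mid\ba\in\cA\}\subset\R^n$ determine the {\sl toric patch}
\[
   F_w(x)\ :=\ \sum_{\ba\in\cA}p_\ba(x)\,\bb_\ba\,,\qquad\mbox{where}\qquad
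   p_\ba(x)\ :=\ \frac{w_\ba\beta_\ba(x)}{\sum_{\bc\in\cA}w_\bc\beta_\bc(x)}\enspace.
\]

Each point $x\in\Delta^\circ$ gives an affine function $L_x$ on $\R^d$,
\[
   L_x\ :=\ \sum_i \log h_i(x)\cdot h_i\,,\qquad\mbox{and}\qquad
   \beta_\ba(x)\ =\ e^{L_x(\ba)}\enspace.
\]

\begin{lemma}\label{L:log}
 {\rm(1)} If $x\neq y$ lie in $\Delta^\circ$, then $L_x-L_y$ is not constant.

 {\rm(2)} Every affine function $f$ differs by a constant from some $L_x$ with
 $x\in\Delta^\circ$.
\end{lemma}

\begin{proof}
 (1) The value of $L_x-L_y$ at $x$ exceeds its value at $y$ by
 \begin{equation}\label{Eq:monotone}
   \sum_i\bigl(\log h_i(x)-\log h_i(y)\bigr)\bigl(h_i(x)-h_i(y)\bigr)\ >\ 0\enspace.
 \end{equation}

 (2) Minimize the continuous function $\sum_i(h_i\log h_i-h_i)-f$ on $\Delta$.
 It has slope $-\infty$ as we leave any boundary point toward the interior, so the
 minimum occurs at some $x\in\Delta^\circ$.
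 Its gradient there is $\nabla L_x-\nabla f$, which must vanish.
\end{proof}

The function $\sum_i h_i\log h_i$ is borrowed from Guillemin's work on toric
manifolds~\cite{Gu}.

\section{Injectivity of Patches}\label{S:inj}

In this section $\cB\subset\R^d$.
Let $Y$ and $Z$ be the matrices with columns $(1,\ba)$ and $(1,\bb_\ba)$ for $\ba\in\cA$,
so that $Zp(x)=(1,F_w(x))$.
For a set $I$ of $d{+}1$ exponents, let $Y_I$ and $Z_I$ be the corresponding maximal
minors.
Their signs are the orientations of the simplex $I$ and of its simplex of control points.
Following~\cite{CGS}, call $\cA$ and $\cB$ {\sl compatible} if some product $Y_IZ_I$ is
non-zero and no two of these products have opposite signs.

For $k\in\R^\cA_\geq$, define a linear map from affine functions on $\R^d$ to $\R^{d+1}$,
\[
   M_k(f)\ :=\ \sum_{\ba\in\cA}k_\ba f(\ba)\,(1,\bb_\ba)\enspace.
\]
Its matrix is $Z\,{\rm diag}(k)\,Y^T$, so the Cauchy--Binet formula gives
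\begin{equation}\label{Eq:CB}
   \det M_k\ =\ \sum_I\ Y_IZ_I\prod_{\ba\in I}k_\ba\enspace.
\end{equation}

\begin{theorem}\label{Th:main}
 The patch $F_w$ is injective on $\Delta^\circ$ for every $w\in\R^\cA_>$ if and only if
 $\cA$ and $\cB$ are compatible.
\end{theorem}

\begin{proof}
 Assume compatibility, and let $x\neq y$ lie in $\Delta^\circ$.
 Then $\log p_\ba(x)-\log p_\ba(y)=f(\ba)$, where $f$ is $L_x-L_y$ plus a constant, and
 $f\neq0$ by Lemma~\ref{L:log}(1).
 The logarithm is increasing, so $p_\ba(x)-p_\ba(y)=k_\ba f(\ba)$ for some
 $k\in\R^\cA_>$.
 Hence
 \[
    \bigl(0,\,F_w(x)-F_w(y)\bigr)\ =\ M_k(f)\enspace.
 \]
 This is non-zero, as there is no cancellation in~\eqref{Eq:CB}.

 Now assume incompatibility.
 Either~\eqref{Eq:CB} vanishes identically or it takes both signs on $\R^\cA_>$, since any
 non-zero term dominates once its variables are large.
 Either way, $M_k(f)=0$ for some $k\in\R^\cA_>$ and $f\neq 0$.
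 The first coordinate reads $\sum k_\ba f(\ba)=0$, so $f$ is not constant.
 Fix $y\in\Delta^\circ$.
 Lemma~\ref{L:log}(2) gives $x\in\Delta^\circ$ and $\gamma\in\R$ with
 $L_x+\gamma=L_y+f$, and necessarily $x\neq y$.
 The number $e^\gamma\beta_\ba(x)-\beta_\ba(y)=\beta_\ba(y)(e^{f(\ba)}-1)$ has the sign of
 $f(\ba)$, so there are positive weights with
 \[
    w_\ba\bigl(e^\gamma\beta_\ba(x)-\beta_\ba(y)\bigr)\ =\ k_\ba f(\ba)
    \qquad\mbox{for all }\ba\in\cA\enspace.
 \]
 Multiply by $(1,\bb_\ba)$ and sum.
 As $M_k(f)=0$, the vectors $(1,F_w(x))$ and $(1,F_w(y))$ are proportional, and so
 $F_w(x)=F_w(y)$.
\end{proof}

\subsection{Injectivity on the Boundary}

Say that a face $E$ of $\Delta$ {\sl collapses} if the affine span of
$\{\bb_\ba\mid\ba\in\cA\cap E\}$ has dimension less than $\dim E$.
Compatibility does not rule this out.

\begin{example}
 The counterexample of~\cite{SZ} takes $\cA=\{0,1\}^2$ and $\bb_\ba=\ba$, except that
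 $\bb_{(1,1)}=(1,0)$.
 These sets are compatible, but $F_w$ is constant on an edge.

 In dimension three a face may collapse even when all control points are distinct.
 Let $\cA$ consist of $(\pm1,0,0)$, $(0,1,0)$, $(0,0,1)$, and $(0,-1,1)$, and let
 $\bb_\ba=\ba$, except that $\bb_{(0,-1,1)}=(0,0,0)$.
 The three non-zero minors $Z_I$ satisfy $Z_I=Y_I$, but the facet with vertices
 $(\pm1,0,0)$ and $(0,-1,1)$ is mapped into a line.
\end{example}

Collapsing is the only obstruction.

\begin{theorem}\label{Th:closed}
 The patch $F_w$ is injective on $\Delta$ for every $w\in\R^\cA_>$ if and only if $\cA$
 and $\cB$ are compatible and no face of $\Delta$ collapses.
\end{theorem}

The proof is in Appendix~\ref{A:boundary}.
For $d=2$ this yields the theorem of Sottile and Zhu, who add to compatibility the
condition that the vertices have distinct control points.
For $\bb_\ba=\ba$ it yields the injectivity in Birch's Theorem, boundary included.

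\section{Control Polytopes and Toric Degenerations}\label{S:deg}

Now let $\cB\subset\R^n$, and let $\cT$ be a triangulation of $\Delta$ with vertices in
$\cA$.
We regard its simplices as subsets of $\cA$.
Its {\sl geometric realization} $|\cT|\subset\R^\cA$ consists of the probability vectors
supported on a simplex of $\cT$.
Each $y\in\Delta$ equals $\sum\tau_\ba\ba$ for a unique $\tau=\tau(y)\in|\cT|$, which
depends continuously on $y$.
The {\sl control polytope} $\cB(\cT)$ is the image of $|\cT|$ under the linear map
$z\mapsto\sum z_\ba\bb_\ba$.

Given $\lambda\colon\cA\to\R$ and a $d$-simplex $\sigma\in\cT$, let $g_\sigma$ be the
affine function which agrees with $\lambda$ on $\sigma$.
Then $\cT$ is the {\sl regular triangulation induced by $\lambda$} if
$\lambda<g_\sigma$ on $\cA\setminus\sigma$ for every such $\sigma$.
An {\sl affine dependence} is a vector $u\in\R^\cA$ with $\sum u_\ba f(\ba)=0$ for every
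affine function $f$.

The next two theorems are Theorems~4.7 and~4.8 of~\cite{CGS}.
The first proof uses the standard estimate for the entropic penalty in linear
programming~\cite{We}, whose relation to toric degenerations is explained in~\cite{STVR}.

\begin{theorem}
 Let $\cT$ be induced by $\lambda$, let $w\in\R^\cA_>$, and let $F_t$ be the patch with
 weights $t^{\lambda(\ba)}w_\ba$.
 Then $F_t(\Delta)\to\cB(\cT)$ in the Hausdorff metric as $t\to\infty$.
\end{theorem}

\begin{proof}
 Let $t>1$ and $x\in\Delta^\circ$, and let $z:=p(x)$ for these weights.
 Set $y:=\sum z_\ba\ba$ and $\tau:=\tau(y)$, and choose a $d$-simplex $\sigma\in\cT$
 containing the support of $\tau$.
 Then $z-\tau$ is an affine dependence, while $\log z_\ba$ differs from
 $\log w_\ba+(\lambda-g_\sigma)(\ba)\log t$ by an affine function of $\ba$.
 Therefore
 \[
   \log t\,\sum_{\ba\notin\sigma}z_\ba\,(g_\sigma-\lambda)(\ba)\ =\
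   \sum_{\ba\in\cA}(z_\ba-\tau_\ba)(\log w_\ba-\log z_\ba)\enspace.
 \]
 The right side is at most $2\max|\log w_\ba|+\#\cA$, because $-z_\ba\log z_\ba\leq1$ and
 $\tau_\ba\log z_\ba\leq0$.
 Thus $z_\ba-\tau_\ba=z_\ba=O(1/\log t)$ for $\ba\notin\sigma$.
 These coordinates determine an affine dependence linearly, as $\sigma$ is affinely
 independent.
 There are finitely many $\sigma$, so $\|z-\tau(y)\|=O(1/\log t)$, uniformly in $x$.

 Every $y\in\Delta^\circ$ arises from some $x$.
 Indeed, $\sum t^{\lambda(\ba)}w_\ba e^{v\cdot(\ba-y)}$ tends to infinity with $\|v\|$,
 so it has a critical point $v\in\R^d$.
 Choose $x$ with $\nabla L_x=v$, by Lemma~\ref{L:log}(2); then $\sum z_\ba(\ba-y)=0$.
 Taking closures, $p(\Delta)$ and $|\cT|$ are within Hausdorff distance $O(1/\log t)$.
 Now apply the map $z\mapsto\sum z_\ba\bb_\ba$.
\end{proof}

For weights $w$, Lemma~\ref{L:log}(2) shows that $p(\Delta)$ is the closure of the set of
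probability vectors of the form $(w_\ba e^{f(\ba)})$ with $f$ affine.
This is the set called $X_{\cA,w}$ in~\cite{CGS}.

\begin{theorem}
 If the Hausdorff distance between $X_{\cA,w}$ and $|\cT|$ is less than
 $\epsilon:=\frac{1}{2(d+1)}$, then $\cT$ is induced by $\lambda(\ba):=\log w_\ba$.
\end{theorem}

\begin{proof}
 Let $\sigma\in\cT$ be a $d$-simplex and $\bc\in\cA\setminus\sigma$.
 Let $u$ be the affine dependence supported in $\sigma\cup\{\bc\}$ with $u_\bc=1$.
 Its negative coordinates index a non-empty face $\rho$ of $\sigma$.
 Choose $z=(w_\ba e^{f(\ba)})$ at distance less than $\epsilon$ from the barycenter of
 $\rho$ in $|\cT|$.
 Then $z_\ba>\epsilon$ for $\ba\in\rho$ and $z_\ba<\epsilon$ otherwise, so
 \[
   \lambda(\bc)-g_\sigma(\bc)\ =\ \sum_{\ba\in\cA} u_\ba\lambda(\ba)\ =\
   \sum_{\ba\in\cA} u_\ba\log(z_\ba/\epsilon)\ <\ 0\enspace.\qedhere
 \]
\end{proof}

\appendix
\section{Proof of the Boundary Theorem}\label{A:boundary}

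We use Rado's Theorem~\cite{Ra}: finite sets $S_0,\dotsc,S_d$ of vectors have linearly
independent representatives $s_j\in S_j$ if, for each $r$, the union of any $r$ of them
spans a space of dimension at least $r$.

\begin{lemma}\label{L:flag}
 Suppose that no face collapses.
 Let $\emptyset=E_{-1}\subset E_0\subset\dotsb\subset E_d=\Delta$ be faces with
 $\dim E_j=j$.
 Then there is a set $I=\{\ba_0,\dotsc,\ba_d\}\subset\cA$ with
 $\ba_j\in E_j\setminus E_{j-1}$ and $Y_IZ_I\neq0$.
\end{lemma}

\begin{proof}
 Any such choice of points has $Y_I\neq0$.
 By Rado's Theorem for the vectors $(1,\bb_\ba)$, it suffices to find, for each
 $J\subset\{0,\dotsc,d\}$, a face of dimension $\#J-1$ inside
 $\bigcup_{j\in J}(E_j\setminus E_{j-1})$.
 Start from $G=\emptyset$ and run through $j\in J$ in increasing order.
 At step $j$ we have $G\subset E_{j-1}$.
 Replace $G$ by a face $G'\supset G$ of $E_j$ with $\dim G'=\dim G+1$ and
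 $G'\not\subset E_{j-1}$.
 One exists because the faces between $G$ and $E_j$ form the face lattice of a
 polytope~\cite[Theorem~2.7]{Zi}, whose vertices cannot all lie in one facet.
 Since $G'\cap E_{j-1}$ is a proper face of $G'$ containing $G$, it equals $G$.
 So all the new points lie in $E_j\setminus E_{j-1}$.
\end{proof}

Let $x$ lie in the relative interior of a face $G$, and define $L_x$ as before, omitting
the terms with $h_i(x)=0$.
Then $\beta_\ba(x)=e^{L_x(\ba)}$ for $\ba\in G$, and $\beta_\ba(x)=0$ otherwise.
If $p(x)=p(y)$, then $y$ also lies in the relative interior of $G$, and $L_x-L_y$ is
constant on $G$.
Inequality~\eqref{Eq:monotone}, with the same terms omitted, forces $x=y$.
It is therefore enough to recover $p(x)$ from $F_w(x)$.

We do this by a perturbation, an idea taken from the regularization of complementarity
problems~\cite{FK,GS}.
For $\eta>0$ and $f$ affine, set
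\[
   \zeta_\eta(f)\ :=\ \bigl(w_\ba e^{f(\ba)}+\eta f(\ba)\mid\ba\in\cA\bigr)\enspace,
\]
and let $X_\eta\subset\R^\cA$ be the image of $\zeta_\eta$.
It is closed, since each function $s\mapsto w_\ba e^s+\eta s$ is a homeomorphism of $\R$.

\begin{lemma}\label{L:limit}
 Suppose that $\cA$ and $\cB$ are compatible and no face collapses.
 Let $p=p(x)$ with $x\in\Delta$, and let $z=\lim\zeta_{\eta_m}(f_m)$, where $\eta_m\to0$.
 If $Zz=Zp$, and $z_\ba>0$ whenever $p_\ba>0$, then $z=p$.
\end{lemma}

\begin{proof}
 We first describe $z$.
 The numbers $f_m(\ba)$ are bounded above.
 Passing to a subsequence, they converge for $\ba$ in a set $S$ and tend to $-\infty$ for
 $\ba\notin S$.
 In the second case $z_\ba\leq0$, so $S$ contains the support of $p$.
 Choose a convergent sequence of affine functions $g_m\to g$ with $g_m=f_m$ on $S$.
 For large $m$, the function $g_m-f_m$ is positive on $\cA\setminus S$, so
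 $S=\cA\cap E$ for a face $E$.
 Since each $e^{f_m(\ba)}$ converges, $-\eta_mf_m$ converges to an affine function $h$.
 This is non-negative on $\Delta$ and vanishes exactly on a face $E'\supset E$.
 Thus
 \[
    z_\ba\ =\ w_\ba e^{g(\ba)}\quad\mbox{for }\ba\in E\,,\qquad
    z_\ba\ =\ -h(\ba)\quad\mbox{for }\ba\notin E\enspace.
 \]
 Also, there are a face $G\subset E$ and an affine function $g'$ with
 $p_\ba=w_\ba e^{g'(\ba)}$ for $\ba\in G$ and $p_\ba=0$ otherwise.

 We next match the signs of $z-p$.
 Apply Lemma~\ref{L:flag} to a chain of faces through $E$ and $E'$ to obtain $I$, and
 note that $I\cap E$ affinely spans $E$.
 Add to $g-g'$ a large multiple of an affine function which is zero on $G$ and positive
 on $\cA\setminus G$.
 The result has the sign of $z_\ba-p_\ba$ at every $\ba\in\cA\cap E$.
 Without changing it on $E$, alter it to vanish on $I\setminus E$, and then subtract a
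 large multiple of $h$.
 The resulting affine function $f$ has the sign of $z_\ba-p_\ba$ when $\ba\in E$, when
 $\ba\notin E'$, and when $\ba\in I$.
 At all other exponents $z_\ba=p_\ba=0$.

 Hence $z_\ba-p_\ba=k_\ba f(\ba)$ for some $k\in\R^\cA_\geq$ which is positive on $I$.
 By~\eqref{Eq:CB}, $M_k$ is invertible.
 Since $M_k(f)=Z(z-p)=0$, we have $f=0$ and $z=p$.
\end{proof}

\noindent{\bf Theorem~\ref{Th:closed}.} {\it
 The patch $F_w$ is injective on $\Delta$ for every $w\in\R^\cA_>$ if and only if $\cA$
 and $\cB$ are compatible and no face of $\Delta$ collapses.}

\begin{proof}
 Compatibility is necessary by Theorem~\ref{Th:main}.
 The patch maps each face into the affine span of its control points.
 By Brouwer's invariance of domain, no continuous map from a polytope to an affine space
 of smaller dimension is injective, so no face may collapse.

 Conversely, assume both conditions and fix $w$.
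 The coordinate functions $s\mapsto w_\ba e^s+\eta s$ have positive derivative.
 So $Z\zeta_\eta(f)-Z\zeta_\eta(g)=M_k(f-g)$ for some $k\in\R^\cA_>$, and the derivative
 of $Z\zeta_\eta$ at any point is also some $M_k$ with $k\in\R^\cA_>$.
 By~\eqref{Eq:CB}, the map $Z\zeta_\eta$ is injective and open.

 Let $x\in\Delta$ and $p=p(x)$.
 By continuity $p$ is a limit of vectors $(w_\ba e^{f(\ba)})$, so its distance to
 $X_\eta$ tends to zero with $\eta$.
 Let $K$ be a closed ball about $p$ whose radius is positive and smaller than every
 non-zero $p_\ba$.
 For small $\eta$, let $z^\eta$ minimize $\|Zz-Zp\|$ on the compact set $X_\eta\cap K$.
 These minima tend to zero, so $z^\eta\to p$ by Lemma~\ref{L:limit}.
 In particular $z^\eta$ is eventually interior to $K$, and then the minimum is zero,
 because $Z\zeta_\eta$ is open.
 Thus for small $\eta$, the point $z^\eta$ is the unique solution in $X_\eta$ of
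 $Zz=(1,F_w(x))$.
 It follows that $F_w(x)$ determines $p(x)=\lim z^\eta$, and therefore $x$.
\end{proof}

\end{document}
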